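\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Pp{\mathbb{P}}
\newcommand\Se{\mathcal{S}}
\newcommand\Oo{\mathcal{O}}
\newcommand\J{\mathcal{J}}
\newcommand\F{\mathcal{F}}
\newcommand\bb{\mathfrak{b}}
\newcommand\Vr{V_{\rm reg}(\R)}
\newcommand\ep{\varepsilon}
\newcommand\La{\Lambda}
\newcommand\Ga{\Gamma}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\QM}{QM}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Semidefinite representations of preorderings]{Semidefinite Representations and Linear Degree Bounds for Preorderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

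\begin{abstract}
If a finitely generated preordering is \textit{stable}, its elements of any fixed degree are described by a semidefinite program, built from Gram matrices of bounded size. Several geometric conditions are known to be sufficient for this.

We prove a dichotomy for all finitely generated preorderings with a Zariski-dense set, on irreducible real affine varieties of dimension at least two. Either every representation of every element obeys a \textit{linear} degree bound, or there is a degree in which \textit{no semidefinite program at all} describes the preordering, nor any convex set between it and the nonnegative polynomials. In the first case the bound always comes from finitely many valuations. So Netzer's method of proving stability is complete for preorderings, once gradings are replaced by valuations. The bound can moreover be certified by the equality of two finite dimensional spaces.
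\end{abstract}
\maketitle

\section{Introduction}
Polynomials $f_1,\ldots,f_s\in\R[X_1,\ldots,X_n]$ define the set
$$\Se=\{x\in\R^n\mid f_1(x)\geq0,\ldots,f_s(x)\geq0\}.$$
The usual certificate for a polynomial to be nonnegative on $\Se$ is membership in the quadratic module
$$\QM(f_1,\ldots,f_s)=\{\sigma_0+\sigma_1f_1+\cdots+\sigma_sf_s\mid\sigma_i\mbox{ sums of squares}\},$$
or in the preordering $\PO(f_1,\ldots,f_s)$, where products of the $f_i$ are allowed as well. Since terms of high degree may cancel, the size of such a certificate is not evident from the polynomial. One speaks of \textit{stability} if the $\sigma_i$ can always be chosen with degrees bounded in terms of the degree of the sum.

The notion is due to Powers and Scheiderer \cite{ps}, who deduced stability from the behaviour of $\Se$ on a compactification. Netzer \cite{n} gave a flexible method: one finds several gradings for which leading terms cannot cancel, and which together control the total degree. Further sufficient conditions were given by Vinzant \cite{v}, and for surfaces by Plaumann and Scheiderer \cite{pls2}. All of these exclude cancellation, and Mondal and Netzer \cite{mn} relate this to the growth of polynomials on $\Se$.

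A main attraction of stability is that it turns membership into a semidefinite program. In other words, the elements of degree at most $d$ form a \textit{spectrahedral shadow}. But there is room between these properties. Cancellation might be possible without ever being needed, as happens on an interval. And an unstable preordering might still be described by some other semidefinite program, unrelated to Gram matrices of polynomials.

The negative results closest to ours are two theorems of Scheiderer. If $\Se$ has dimension at least two, then the Strong Moment Property excludes stability \cite{s1}, and the polynomials of a large fixed degree that are nonnegative on $\Se$ do not form a spectrahedral shadow \cite{s2}. Both apply to preorderings that are dense in the cone of all nonnegative polynomials, for example when $\Se$ is compact \cite{sch}. For noncompact sets this density typically fails.

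We show that there is no room between the above properties, as soon as $\Se$ is Zariski-dense and of dimension at least two. \textit{If the elements of each fixed degree in a preordering form a spectrahedral shadow, then all representations obey a linear degree bound} (Theorem \ref{main}). The bound is then explained by finitely many valuations, which gives a converse to the method of \cite{n}. It can also be verified by a finite computation. For quadratic modules that are not preorderings we do not obtain a complete characterization. We do show that a single nonconstant polynomial which is bounded within the module rules out semidefinite representations (Theorem \ref{bounded}).

The proof studies the part $D$ of the divisor at infinity that is not approached by the interior of $\Se$. If poles along $D$ cannot be increased freely, we get the linear bound (Section \ref{infinity}). Otherwise, one fixed polynomial dominates functions with arbitrarily high poles along $D$ (Section \ref{negligible}). This allows us to lift sums of squares from curves with a cusp, without increasing the degree of the result. Since the cusp can be placed at a general point, no semidefinite representation can exist (Section \ref{cusps}). The results are combined in Section \ref{character} and illustrated in Section \ref{examples}. The last section treats sets that are not Zariski-dense.

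\section{Notations and Preliminaries}
Throughout, $V\subseteq\mathbb{A}^m$ is an irreducible affine $\R$-variety of dimension $n\geq1$ whose real points are Zariski-dense. In particular $V$ is geometrically irreducible. The main case is $V=\mathbb{A}^n$. We write $A=\R[V]=\R[x_1,\ldots,x_m]$ and
$$x_0=1,\qquad p=x_0^2+x_1^2+\cdots+x_m^2 .$$
Let $A_d$ be the image of the polynomials of degree at most $d$, and let $\deg f$ be the least $d$ with $f\in A_d$.

A \textit{quadratic module} $M\subseteq A$ contains $1$ and is closed under sums and under multiplication by squares. It is a \textit{preordering} if it is also closed under products. Let $\Se(M)\subseteq V(\R)$ be the set where all elements of $M$ are nonnegative. Generators $f_1,\ldots,f_s$ are always nonzero and generate $M$ as a quadratic module. We put $f_0=1$.

\begin{definition}
$M=\QM(f_1,\ldots,f_s)$ is \textit{stable}, if for each $d$ there is $d'$ such that each $f\in M\cap A_d$ has a representation
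\begin{equation}\label{rep}
f=\sum_{i=0}^s\sum_j g_{ij}^2f_i
\end{equation}
with all $g_{ij}\in A_{d'}$.
\end{definition}

A \textit{spectrahedral shadow} is an affine image of a set $\{z\in\R^k\mid Q(z)\succeq0\}$, where $Q$ is a symmetric matrix of affine functions. Linear images, linear preimages and closures of spectrahedral shadows are again of this kind (see \cite{gn} for closures). If $M$ is stable, Gram matrices show that each $M\cap A_d$ is a spectrahedral shadow. The next lemma is a version of the factorization principle from \cite{gpt,s2,f}.

\begin{lemma}\label{factor}
Let $P\subseteq A_d$ be a spectrahedral shadow whose elements are nonnegative on a nonempty open set $\Omega\subseteq\Vr$. Then there are a nonempty open set $\Omega'\subseteq\Omega$ and a finite dimensional space $\F$ of $C^1$-functions on $\Omega'$, such that every $f\in P$ is on $\Omega'$ a sum of $\dim\F$ squares of elements of $\F$.
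\end{lemma}
\begin{proof}
We may assume that $\Omega$ is semi-algebraic and $P\neq\emptyset$. Write $P=\{f_z\mid Q(z)\succeq0\}$ with $z\mapsto f_z$ affine. After restricting to the affine hull of the spectrahedron and splitting off the common kernel, $Q$ is positive definite at some point. Add a diagonal block $(1)$ to $Q$. By semidefinite duality, each affine function that is nonnegative on $\{Q\succeq0\}$ now has the form $\tr(RQ(z)R^t)$ for a square matrix $R$.

Apply this to $z\mapsto f_z(a)$ for $a\in\Omega$. We can choose $R=R(a)$ semi-algebraically in $a$, so that $R$ is $C^1$ on some nonempty open set $\Omega'$. If $Q(z)\succeq0$, then $f_z(a)$ is the sum of the squared entries of $R(a)Q(z)^{1/2}$. So let $\F$ be spanned by the entries of $R$. Diagonalizing a Gram matrix bounds the number of squares.
\end{proof}

\begin{theorem}[Schm\"udgen \cite{sch}]\label{schm}
On an affine $\R$-variety with a compact set of real points, every regular function that is positive at all real points is a sum of squares of regular functions.
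\end{theorem}

A \textit{model} is a nonsingular projective $\R$-variety $Y$ with a birational morphism $\pi$ to the closure $\overline V\subseteq\Pp^m$ of $V$. We fix a dense open subset $V_0\subseteq V$ over which $\pi$ is an isomorphism, and view it as a subset of $Y$. Let $K$ be a canonical divisor and $H$ the pullback of the hyperplane at infinity. A point or divisor is \textit{at infinity} if it lies in the support of $H$. For a prime divisor $E$, let $v_E$ be its valuation and $N_E$ its coefficient in a divisor $N$. Put
$$L(N)=H^0(Y,\Oo(N))=\{f\in\R(V)\mid v_E(f)\geq-N_E\mbox{ for all }E\},$$
and let $[N]$ denote the sum of the squares of some basis of $L(N)$. If $N$ is base point free, then $[N]$ generates $\Oo(2N)$ at every real point. In the same way $p$ generates $\Oo(2H)$ at every real point.

\begin{lemma}\label{finite}
{\rm(1)} For each divisor $N$ there is $0\neq u\in A$ with $u\cdot L(N+Z)\subseteq A$ for all divisors $Z$ at infinity.

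{\rm(2)} There is $c\in\N$ with $A_d\subseteq A\cap L(dH)\subseteq A_{d+c}$ for all $d\in\N$.
\end{lemma}
\begin{proof}
The spaces in (1) lie in $H^0(\pi^{-1}(V),\Oo(N))$. As $\pi$ is proper, this is a finitely generated $A$-submodule of $\R(V)$. For (2), the module $\bigoplus_{d\geq0}L(dH)t^d$ is finite over the homogeneous coordinate ring $\bigoplus_d A_dt^d$ of $\overline V$. So its submodule $\bigoplus_d(A\cap L(dH))t^d$ has finitely many generators, and some $t^c$ multiplies all of them into that ring.
\end{proof}

We also need multiplier ideals. Let $0\neq W\subseteq L(Z)$ be a subspace and $\bb\subseteq\Oo_Y$ its base ideal, so that $W$ generates $\Oo(Z)\otimes\bb$. For rational $\theta\geq0$ there is an ideal sheaf $\J(\bb^\theta)\subseteq\Oo_Y$. It is trivial outside the base locus of $W$, it decreases as $\theta$ increases, and it satisfies $\J(\bb^0)=\Oo_Y$ and $\bb\subseteq\J(\bb)$; see \cite[Section 9.2]{l}. For an ideal sheaf $\J$ we write $L(N;\J)=H^0(Y,\Oo(N)\otimes\J)\subseteq L(N)$.

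\begin{theorem}[Nadel, Mumford]\label{nadel}
Let $\J=\J(\bb^\theta)$, and let $N$ be a divisor such that $N-\theta Z$ is ample.

{\rm(1)} $H^i(Y,\Oo(K+N)\otimes\J)=0$ for all $i>0$.

{\rm(2)} If $\La$ is very ample and $N'=K+N+n\La$, then $\Oo(N')\otimes\J$ is globally generated, and $L(N'+\La;\J)$ is spanned by $L(\La)\cdot L(N';\J)$.
\end{theorem}

Part (1) is \cite[Corollary 9.4.15]{l}. It makes the sheaf in (2) $0$-regular, so (2) follows from \cite[Theorem 1.8.5]{l}. Multiplier ideals are computed on a resolution defined over $\R$, so these statements descend from $\mathbb C$ to $\R$.

\section{The Divisor at Infinity}\label{infinity}
In this section let $M=\QM(f_1,\ldots,f_s)$, and let $\Se=\Se(M)$ be Zariski-dense in $V$. Then
$$U=\{a\in\Vr\mid f_1(a)>0,\ldots,f_s(a)>0\}$$
is nonempty, and dense in the interior of $\Se\cap\Vr$. As in \cite{mn}, we consider the spaces
$$B_e=\{f\in A\mid f^2/p^e\mbox{ is bounded on }U\}\qquad(e\in\N).$$
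They depend only on $\Se$. By Hironaka's theorem we can choose $Y$ and $V_0$ such that $Y\setminus V_0$ is a divisor with simple normal crossings, containing the zeros and poles of all $f_i$. Let $\overline U$ be the closure of $U\cap V_0$ in $Y(\R)$. The following decomposition is in the spirit of the compatible completions of \cite{pls1}.

\begin{definition}\label{defD}
A component $E$ of $H$ is \textit{reached} if $E(\R)\cap\overline U\neq\emptyset$. We write
$$H=H'+D,$$
where $H'$ consists of the reached components and $D$ of the others, each with its multiplicity in $H$.
\end{definition}

\begin{lemma}\label{growth}
{\rm(1)} If $E$ is reached and $f,g\in A$ are nonnegative on $U$, then $v_E(f+g)=\min\{v_E(f),v_E(g)\}$.

{\rm(2)} $B_e=\{f\in A\mid v_E(f)\geq-eH_E\mbox{ for all reached }E\}=A\cap\bigcup_kL(eH+kD)$.
\end{lemma}
\begin{proof}
Let $E$ be reached. At a point of $E(\R)\cap\overline U$ choose local coordinates $t_1,\ldots,t_n$ with $E=\{t_1=0\}$ and $Y\setminus V_0\subseteq\{t_1\cdots t_n=0\}$. The $f_i$ have constant signs on each open orthant of a small cube. So one such orthant lies in $U$. Its facet on $\{t_1=0\}$ is Zariski-dense in $E$.

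For (1) we may assume $v_E(f)=v_E(g)=k<\infty$. Then $f/t_1^k$ and $g/t_1^k$ restrict to nonzero functions on $E$ with the same sign on this facet. Their sum is thus nonzero on $E$.

If $f\in B_e$, then $f^2/p^e$ is bounded on the orthant and so has no pole along $E$. As $v_E(p)=-2H_E$, we get $v_E(f)\geq-eH_E$. An element of $A$ with this property for all reached $E$ lies in some $L(eH+kD)$. Finally, if $f\in A\cap L(eH+kD)$, then $f^2/p^e$ is regular at all real points outside $D$. So it is bounded on the compact set $\overline U$, and hence on $U$.
\end{proof}

Now choose a very ample divisor $\La_0$, such that $\La_0+\Theta$ is ample for each $\mathbb Q$-divisor $\Theta$ at infinity with coefficients in $[0,1]$. Put
$$N_0=K+(n+1)\La_0+H'.$$
A single repetition in the chain of spaces $L(N_0+jD)$ already gives a linear bound. This is an effective statement in the circle of ideas around divisors of numerical dimension zero, see \cite[Chapter V]{na} and \cite{b}.

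\begin{proposition}\label{gap}
Suppose $L(N_0+jD)=L(N_0+(j-1)D)$ for some $j\geq1$. Then $B_e\subseteq L(jeH)$ for all $e\geq1$.
\end{proposition}
\begin{proof}
Let $f\in B_e$ have pole divisor $Z$, and assume $Z\not\leq jeH$. Let $\theta$ be the largest number with $\theta Z\leq jH$. Then $\theta$ is rational and $0<\theta<1/e$. Along reached components we have $Z\leq eH$, by Lemma \ref{growth}. Thus $\theta Z\leq H'+jD$, and $\theta Z_E=jD_E$ holds for some component $E$ of $D$. The round-up $Z'=\lceil\theta Z\rceil$ also satisfies $Z'\leq H'+jD$ and $Z'_E=jD_E$.

Let $\bb$ be the base ideal of $\R+\R f\subseteq L(Z)$. The base locus has codimension at least two, so $\J(\bb^\theta)$ is trivial at the generic point of $E$. Since $\La_0+Z'-\theta Z$ is ample, Theorem \ref{nadel} shows that
$$\Oo(K+(n+1)\La_0+Z')\otimes\J(\bb^\theta)$$
is globally generated. So it has a section $g$ with $v_E(g)=-(N_0+jD)_E$. This $g$ lies in $L(N_0+jD)$, but not in $L(N_0+(j-1)D)$, a contradiction.
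\end{proof}

\section{Negligible Divisors}\label{negligible}
Now let $M\subseteq A$ be any quadratic module and $Y$ any model. For $f,g\in A$ we write $f\preccurlyeq g$ if $\lambda g-f\in M$ for some real $\lambda>0$. This relation is transitive and is preserved under multiplication by squares. For fixed $g\in M$, the elements $a\in A$ with $a^2\preccurlyeq g$ form a vector space, since $2a^2+2b^2-(a+b)^2$ is a square. In particular $a^2\preccurlyeq p^c$ for all $a\in A_c$, since this is clear for monomials.

\begin{definition}\label{defneg}
An effective divisor $D$ at infinity is \textit{negligible} for $M$, if there are a very ample divisor $\La$ and $0\neq q\in A$ such that $q\cdot L(\La)\subseteq A$ and
$$(qy)^2\preccurlyeq q^2[\La-D]\quad\mbox{for all }y\in L(\La).$$
\end{definition}

\begin{lemma}\label{poneg}
Let $M$ be a finitely generated preordering with Zariski-dense set. Then the divisor $D$ from Definition \ref{defD} is negligible for $M$.
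\end{lemma}
\begin{proof}
Choose $\La$ very ample with $\La-D$ base point free. The function $[\La]/[\La-D]$ is regular at all real points outside $D$, and thus bounded on $\overline U$. So for large $\lambda$, the function $\varphi=\lambda[\La-D]-[\La]$ is nonnegative on $U$, wherever it is defined.

Then $\varphi$ lies in the preordering of the field $\R(V)$ generated by the $f_i$. Otherwise some ordering of $\R(V)$ would make all $f_i$ positive and $\varphi$ negative, and the Artin--Lang theorem \cite[Section 4.1]{bcr} would give a point of $U$ with $\varphi<0$. Clearing denominators, we find $0\neq q\in A$ with $qL(\La)\subseteq A$ and $q^2\varphi\in M$. Now $(qy)^2\preccurlyeq q^2[\La]\preccurlyeq q^2[\La-D]$ for all $y\in L(\La)$.
\end{proof}

Definition \ref{defneg} removes one copy of $D$, at the price of a denominator. We show that any number of copies can be removed with one fixed denominator. This plays the role that W\"ormann's argument \cite{bw} plays for compact sets.

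\begin{proposition}\label{dominate}
Let $D$ be negligible for $M$, and let $N$ be any divisor. Then there are $0\neq u\in A$ and $c\in\N$ such that
$$ug\in A\quad\mbox{and}\quad(ug)^2\preccurlyeq p^c\qquad\mbox{for all }g\in\bigcup_kL(N+kD).$$
\end{proposition}
\begin{proof}
After enlarging $N$ we may assume it is ample. Take $\La$ and $q$ as in Definition \ref{defneg}, and put
$$R_j=K+(n+2)\La+N+jD\qquad(j\geq0).$$
By Lemma \ref{finite} there is $0\neq u_1\in A$ with $u_1L(R_j-\La)\subseteq A$ and $u_1L(R_j)\subseteq A$ for all $j$. Choose $c$ with $qu_1L(R_0)\subseteq A_c$. By Theorem \ref{nadel} with $\theta=0$, there is $0\neq u_0\in L(K+(n+2)\La)$.

Now let $0\neq g\in L(N+kD)$ with $k\geq1$. Let $\bb$ be the base ideal of $\R g\subseteq L(N+kD)$, and put $\J_j=\J(\bb^{j/k})$. We claim that for $0\leq j\leq k$,
\begin{equation}\label{claim}
(qu_1w)^2\preccurlyeq p^c\quad\mbox{for all }w\in L(R_j;\J_j).
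\end{equation}
For $j=0$ this holds by the choice of $c$. Let $j\geq1$. The divisor
$$(\La+N+jD)-\tfrac jk(N+kD)=\La+\left(1-\tfrac jk\right)N$$
is ample. By Theorem \ref{nadel} it therefore suffices to treat products $w=yw'$ with $y\in L(\La)$ and $w'\in L(R_j-\La;\J_j)$. Write $[\La-D]=\sum_iz_i^2$. Multiplying the relation in Definition \ref{defneg} by the square of $u_1w'\in A$ gives
$$(qu_1w)^2\preccurlyeq\sum_i(qu_1z_iw')^2.$$
Each $z_iw'$ lies in $L(R_{j-1};\J_j)\subseteq L(R_{j-1};\J_{j-1})$. So (\ref{claim}) follows by induction.

As $\bb\subseteq\J_k$, we have $u_0g\in L(R_k;\J_k)$. Thus the rational function $u=qu_1u_0$ has the required property, and neither $u$ nor $c$ depends on $g$ or $k$. Finally multiply $u$ by an element of $A$ that clears its denominator, and increase $c$ by the degree of that element.
\end{proof}

\section{Cusps and Spectrahedral Shadows}\label{cusps}
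For this section we assume:
\begin{quote}
$(*)$\quad $n\geq2$, the divisor $D$ is negligible for the quadratic module $M$, and $\bigcup_kL(eH+kD)$ has infinite dimension for some $e\in\N$.
\end{quote}
Consider the components $E$ of $H$ with $\dim\pi(E)=n-1$. They correspond to the prime divisors at infinity of the normalization of $\overline V$. So a function with poles only at infinity, of order at most $b$ along all these $E$, belongs to the finite dimensional space $L(bH)$. By $(*)$ we can therefore fix one such $E$, and functions
$$s_1,s_2,\ldots\in\bigcup_kL(eH+kD)\quad\mbox{with}\quad v_E(s_i)\to-\infty .$$
Let $Z_i$ be the pole divisor of $s_i$, and let $\Sigma_i$ be the base locus of $\R+\R s_i\subseteq L(Z_i)$. Each $\Sigma_i$ lies at infinity and has codimension at least two.

The local obstruction we use is an old one: a coordinate function can be nonnegative on a cusp without being a sum of squares there. Compare \cite{st,s1} for the effect of such functions on degree bounds. We first need a suitable cuspidal curve through each point.

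\begin{lemma}\label{curve}
For each $a\in V_0(\R)$ there are $h_1,\ldots,h_{n-1}\in A_6$ and $\ell\in A_2$, such that the zero scheme $\Ga\subseteq Y$ of the sections $h_i$ of $\Oo(6H)$ has the following properties.

{\rm(1)} $\Ga$ is an integral curve. It meets $E$, misses every $\Sigma_i$, and has no real point at infinity.

{\rm(2)} $a$ is a nonisolated point of $\Ga(\R)$. We have $\ell(a)=0$ and $\ell\geq0$ on $\Ga(\R)$, and there is $\gamma>0$ with $\ell(b)\geq\gamma|b-a|$ for all $b\in\Ga(\R)$ near $a$.
\end{lemma}
\begin{proof}
Choose local coordinates $t_1,\ldots,t_n$ at $a$ among the functions $x_i-a_i$, and put $r=\sum_{i=1}^m(x_i-a_i)^2$. Let $\mathcal Q$ be the space of polynomials spanned by the monomials of degrees $4$, $5$ and $6$ in the $x_i-a_i$. For $\eta_1,\ldots,\eta_{n-1}\in\mathcal Q$ put
$$h_1=t_2^2-t_1^3+r^3+\eta_1,\qquad h_i=t_{i+1}+\eta_i\quad(2\leq i\leq n-1).$$
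As sections of $\Oo(6H)$, the elements of $\mathcal Q$ have no common zero on $Y\setminus\{a\}$. Together with the $h_i-\eta_i$ they define a morphism from $Y\setminus\{a\}$ to a projective space, birational onto its image. For general $\eta=(\eta_i)$, the scheme $\Ga\setminus\{a\}$ is the preimage of a general linear subspace of codimension $n-1$. By Bertini's theorem \cite[Section 6]{j} it is a nonsingular, geometrically irreducible curve, which misses any prescribed $\Sigma_i$.

Countably many proper subvarieties do not cover a real ball. So we can choose $\eta$ real and arbitrarily small, such that $\Ga$ misses all $\Sigma_i$. Then $\Ga$ is an irreducible, generically reduced complete intersection, and hence integral. It meets $E$, because $n-1$ hypersurfaces have a common point on the projective variety $\pi(E)$. For small $\eta_1$ the form of degree $6$ in $h_1$ is positive definite on $\R^m$. So $\Ga$ has no real point at infinity.

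Near $a$, the equations $h_2=\cdots=h_{n-1}=0$ define a real surface with coordinates $t_1,t_2$. On it we have
$$h_1=t_2^2-t_1^3+O(t_1^4+t_2^4).$$
So real points $b\neq a$ of $\Ga$ near $a$ satisfy $t_1>0$ and $t_2^2\leq2t_1^3$. Hence $t_1(b)\geq\gamma|b-a|$ for some $\gamma>0$. Such points exist for all small $t_1>0$, since $h_1$ changes sign between $t_2=0$ and $t_2=t_1$. As $\Ga(\R)$ is compact, $\ell=t_1+\mu r$ satisfies (2) for large $\mu$.
\end{proof}

In the next two lemmas, $\Ga$, $h_i$ and $\ell$ are as in Lemma \ref{curve}.

\begin{lemma}\label{oncurve}
For each $\ep>0$ there is $b\in\N$, such that $\ell+\ep$ is on $\Ga$ a sum of squares of global sections of $\Oo_\Ga(H+bE)$.
\end{lemma}
\begin{proof}
The curve $\Ga'=\Ga\setminus E$ is affine, and $\Ga'(\R)=\Ga(\R)$ is compact. The sections $x_0,\ldots,x_m$ generate $\Oo_{\Ga'}(H)$. So there are sections $x_i^*$ of the dual line bundle with $\sum_ix_ix_i^*=1$. Choose $\delta>0$ with $(\ell+\ep)/p>(m+1)\delta$ on $\Ga(\R)$. For $g\in\R[\Ga']$ put
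$$c_{ij}=(\ell+\ep-gp)\,x_i^*x_j^*\in\R[\Ga'].$$
By the Stone--Weierstrass theorem we can take $g$ so close to $(\ell+\ep)/p$ that $g>(m+1)\delta$ and $|c_{ij}|<\delta$ on $\Ga(\R)$. Now
\begin{align*}
\ell+\ep&=gp+\sum_{i,j}c_{ij}x_ix_j\\
&=\big(g-(m+1)\delta\big)p+\frac14\sum_{i,j}\Big((\delta+c_{ij})(x_i+x_j)^2+(\delta-c_{ij})(x_i-x_j)^2\Big).
\end{align*}
By Theorem \ref{schm}, this is a sum of squares of sections of $\Oo_{\Ga'}(H)$. These sections extend to $\Oo_\Ga(H+bE)$ for large $b$.
\end{proof}

Fix a very ample divisor $N\geq H$ such that $N-K-6iH$ is ample for $0\leq i\leq n-1$. It is important that $N$ does not depend on $a$ or $\Ga$.

\begin{lemma}\label{lift}
Let $W\subseteq L(Z)$ be a subspace whose base locus misses $\Ga$. Let $\bb$ be its base ideal and $\J=\J(\bb)$. Then the restriction map
$$L(N+Z;\J)\rightarrow H^0(\Ga,\Oo_\Ga(N+Z))$$
is surjective, with kernel $\sum_ih_i\cdot L(N+Z-6H;\J)$.
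\end{lemma}
\begin{proof}
The Koszul complex of $h_1,\ldots,h_{n-1}$ resolves $\Oo_\Ga$. It still does so after tensoring with $\J$, since $\J$ is trivial near $\Ga$ and the complex is locally split exact outside $\Ga$. Now twist by $N+Z$. The terms are direct sums of the sheaves $\Oo(N+Z-6iH)\otimes\J$ with $0\leq i\leq n-1$. By Theorem \ref{nadel} they have no higher cohomology. So the resolution remains exact on global sections.
\end{proof}

\begin{proposition}\label{elements}
There are $0\neq u\in A$ and $c\in\N$ with the following property. For all $a,h_i,\ell$ as in Lemma \ref{curve} and all $\ep>0$, there is $\lambda>0$ with
$$u^2(\ell+2\ep)+\lambda p^c\,(h_1^2+\cdots+h_{n-1}^2)\in M.$$
\end{proposition}
\begin{proof}
Take $u$ and $c$ from Proposition \ref{dominate}, applied to the divisor $3N+2eH$. Given $\Ga$ and $\ep$, take $b$ from Lemma \ref{oncurve}, and choose $\nu$ such that $Z=Z_\nu$ satisfies $Z\geq bE$.

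First apply Lemma \ref{lift} to $W=\R+\R s_\nu$, and put $W_1=L(N+Z;\J)$. Since $N+Z\geq H+bE$, the sections from Lemma \ref{oncurve} lift to elements $w_j\in W_1$. Then
$$\varrho=\ell+\ep-\sum_jw_j^2$$
vanishes on $\Ga$, as a section of $\Oo(2N+2Z)$.

The space $W_1$ contains $L(N)\cdot W$. So it contains $A_1$, and its base locus misses $\Ga$. Let $W_2\subseteq L(2N+2Z)$ be the span of $W_1\cdot W_1$, with base ideal $\bb_2$. Its base locus misses $\Ga$ as well, and $\varrho\in W_2$. As $N\geq0$, we get $\varrho\in L(3N+2Z;\J(\bb_2))$. Lemma \ref{lift}, now applied to $W_2$, gives
$$\ell+\ep=\sum_jw_j^2+\sum_{i=1}^{n-1}h_ig_i,\qquad g_i\in L(3N+2Z-6H).$$
All $w_j$ and $g_i$ lie in $\bigcup_kL(3N+2eH+kD)$. Hence $uw_j,ug_i\in A$, and there is $\lambda'>0$ with $\lambda'p^c-(ug_i)^2\in M$ for all $i$. With $\delta=\ep/(n-1)$ we obtain
\begin{multline*}
u^2(\ell+2\ep)+\frac{\lambda'}{4\delta}\,p^c\sum_ih_i^2\\
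=\sum_j(uw_j)^2+\delta\sum_i\Big(u+\frac{h_iug_i}{2\delta}\Big)^2+\frac1{4\delta}\sum_ih_i^2\big(\lambda'p^c-(ug_i)^2\big),
\end{multline*}
and the right hand side belongs to $M$.
\end{proof}

We have no control over $\lambda$, or over the degrees of the squares. But the element itself has bounded degree, and that is all we need.

\begin{theorem}\label{noshadow}
Assume $(*)$. Then there is $d\in\N$ with the following property. If $\Omega\subseteq\Vr$ is open and nonempty, then no set $P$ with
$$M\cap A_d\ \subseteq\ P\ \subseteq\ \{f\in A_d\mid f\geq0\mbox{ on }\Omega\}$$
is a spectrahedral shadow.
\end{theorem}
\begin{proof}
Take $u$ and $c$ from Proposition \ref{elements}, and put $d=\max\{2\deg u+2,\,2c+12\}$. Suppose $P$ is a spectrahedral shadow, and take $\Omega'$ and $\F$ from Lemma \ref{factor}. Choose $a\in\Omega'\cap V_0$ with $u(a)\neq0$, and then $\Ga$ and $\ell$ as in Lemma \ref{curve}. Let $\Delta$ be the intersection of $\Ga(\R)$ with a small closed coordinate ball around $a$ in $\Omega'$. The restrictions of $\F$ to $\Delta$ form a finite dimensional space of Lipschitz functions. So there is a constant $\kappa$ with
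$$|\varphi(b)-\varphi(a)|\leq\kappa\,|b-a|\cdot\max_\Delta|\varphi|\qquad(\varphi\in\F,\ b\in\Delta).$$
For $0<\ep\leq1$, the element from Proposition \ref{elements} lies in $P$, and it equals $u^2(\ell+2\ep)$ on $\Delta$. Thus $u^2(\ell+2\ep)=\sum_j\varphi_j^2$ on $\Delta$, with $\dim\F$ functions $\varphi_j\in\F$. These are bounded on $\Delta$, independently of $\ep$. The triangle inequality gives a constant $\kappa'$, again independent of $\ep$, with
$$|u(b)|\sqrt{\ell(b)+2\ep}\ \leq\ |u(a)|\sqrt{2\ep}+\kappa'|b-a|\qquad(b\in\Delta).$$
Letting $\ep\to0$, we find $\ell(b)=O(|b-a|^2)$ as $b\to a$ in $\Ga(\R)$. This contradicts Lemma \ref{curve}(2).
\end{proof}

\section{Characterizations of Stability}\label{character}
We can now state our Main Theorem. Condition (5) is the method of \cite{n}, with valuations in place of gradings. The objects $D$, $N_0$ and $B_e$ are those of Section \ref{infinity}.

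\begin{theorem}\label{main}
Let $n\geq2$, and let $T\subseteq A$ be a finitely generated preordering such that $\Se=\Se(T)$ is Zariski-dense in $V$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item For every $d$, the set $T\cap A_d$ is contained in a spectrahedral shadow $P\subseteq A_d$ whose elements are all nonnegative on one nonempty open subset of $\Vr$.
\item For every $d$, the set $T\cap A_d$ is a spectrahedral shadow.
\item $T$ is stable.
\item For all $f_1,\ldots,f_s\in A\setminus\{0\}$ that are nonnegative on $\Se$ there is a constant $C$, such that every representation {\rm(\ref{rep})} satisfies
$$\deg g_{ij}\leq C\,(1+\deg f)\quad\mbox{for all }i,j.$$
\item There are discrete valuations $v_1,\ldots,v_r$ of $\R(V)$, trivial on $\R$, and a constant $C$, such that $v_i(f+g)=\min\{v_i(f),v_i(g)\}$ whenever $f,g\in A$ are nonnegative on $\Se$, and
$$\deg f\leq C\max\{1,-v_1(f),\ldots,-v_r(f)\}\quad\mbox{for all }f\in A.$$
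\item $L(N_0+jD)=L(N_0+(j-1)D)$ for some $j\geq1$.
\item All spaces $B_e$ are finite dimensional.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ are clear.

$(1)\Rightarrow(7)$: If some $B_e$ has infinite dimension, then $(*)$ holds for $T$, by Lemmas \ref{growth} and \ref{poneg}. So (1) fails by Theorem \ref{noshadow}.

$(7)\Rightarrow(6)$: By Lemma \ref{finite} there is $u\neq0$ with $uL(N_0+jD)\subseteq A$ for all $j$. Along reached components, the pole orders of these functions are bounded independently of $j$. So all these spaces lie in one $B_e$, and the chain cannot increase strictly forever.

$(6)\Rightarrow(5)$: Let $v_1,\ldots,v_r$ be the valuations of the reached components. The first property is Lemma \ref{growth}(1). For $f\in A$ put $e=\max\{1,-v_1(f),\ldots,-v_r(f)\}$. Then $f\in B_e$. Proposition \ref{gap} and Lemma \ref{finite}(2) give $\deg f\leq je+c$.

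$(5)\Rightarrow(4)$: Let $v$ be one of the valuations, and put $\beta=\max_{0\leq i\leq m}(-v(x_i))$. Then $-v(f)\leq\beta\deg f$ for all $f\in A$. In (\ref{rep}), both $g_{ij}^2f_i$ and $f-g_{ij}^2f_i$ are nonnegative on $\Se$. So $v(f)\leq2v(g_{ij})+v(f_i)$, which gives
$$-2v(g_{ij})\leq\beta\deg f+v(f_i).$$
The inequality in (5) now bounds $\deg g_{ij}$ as claimed.
\end{proof}

\begin{remark}
Condition (6) is a finite certificate, and it contains the degree bound. For $V=\mathbb A^n$ we have $L(dH)=A_d$. The proof then shows
$$\deg g_{ij}\leq j_0\left\lceil\tfrac12(\deg f+c)\right\rceil,$$
where $j_0$ is any index satisfying (6), and $c\geq1$ bounds the numbers $v_E(f_i)$ for reached $E$. Once a model is known, one can compare the dimensions in (6) for $j=1,2,\ldots$. This search stops if and only if $T$ is stable, and it then tells which semidefinite program decides membership in each degree.
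\end{remark}

On surfaces, one matrix decides everything. For nonsingular compatible completions, the sufficiency of the following condition is found in \cite{pls2}.

\begin{proposition}\label{surface}
For $n=2$, the conditions of Theorem \ref{main} hold if and only if the intersection matrix of the components of $D$ is negative definite.
\end{proposition}
\begin{proof}
Suppose the matrix is negative definite. Write the pole divisor of $f\in B_e$ as $Z=Z'+Z''$, with $0\leq Z'\leq eH'$ and $Z''$ supported on $D$. As $Z$ is equivalent to the zero divisor of $f$, we have $Z\cdot Z''\geq0$, that is $-Z''\cdot Z''\leq Z'\cdot Z''$. For fixed $e$ this leaves finitely many possibilities for $Z$. So (7) holds.

Otherwise the largest eigenvalue is nonnegative. The entries off the diagonal are nonnegative, so it has a nonnegative eigenvector, by the Perron--Frobenius theorem. The rational polyhedral cone of effective nef divisors supported on $D$ is thus nonzero. Let $Z\neq0$ be an integral element of it. Choose $\La$ with $\La$ and $K+2\La$ ample. Kodaira vanishing and Riemann--Roch give
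$$\dim L(K+\La+kZ)=\chi(\Oo_Y)+\tfrac12(K+\La+kZ)\cdot(\La+kZ)\longrightarrow\infty .$$
After multiplication by one $u$ from Lemma \ref{finite}, all these spaces lie in one $B_e$. So (7) fails.
\end{proof}

Theorem \ref{noshadow} was proved for arbitrary quadratic modules. In \cite[Theorem 5.4]{n}, the absence of bounded polynomials on certain sets implies stability. In the opposite direction, no assumption on the shape of the set is needed.

\begin{theorem}\label{bounded}
Let $n\geq2$, and let $M\subseteq A$ be a finitely generated quadratic module with Zariski-dense set. Suppose $q^2(1-h^2)\in M$ for some $0\neq q\in A$ and some nonconstant $h\in A$. Then for some $d$, neither $M\cap A_d$ nor its closure is a spectrahedral shadow. In particular $M$ is not stable.
\end{theorem}
\begin{proof}
Choose a model on which $h$ is a morphism to $\Pp^1$, and let $D$ be its pole divisor. Then $1$ and $h$ generate $\Oo(D)$, which gives an exact sequence
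$$0\to\Oo(\La-2D)\to\Oo(\La-D)^2\to\Oo(\La)\to0 .$$
Choose $\La$ very ample with $H^1(Y,\Oo(\La-2D))=0$. Then every $y\in L(\La)$ has the form $z+z'h$ with $z,z'\in L(\La-D)$. Take $0\neq q_1\in A$ with $q_1L(\La)\subseteq A$. The hypothesis gives $(qq_1z'h)^2\preccurlyeq(qq_1z')^2$, and so $(qq_1y)^2\preccurlyeq(qq_1)^2[\La-D]$. Thus $D$ is negligible. Since $h^k\in L(kD)$ for all $k$, condition $(*)$ holds, and Theorem \ref{noshadow} applies with $\Omega=U$.
\end{proof}

\section{Examples}\label{examples}
Bounded polynomials are not the only obstruction. Put $g_\pm=X^3Y\pm X^6-X$ and
$$T=\PO\big(X-1,\ -(2-g_+)(g_+-1)(2-g_-)(g_--1)\big)\subseteq\R[X,Y].$$
Mondal and Netzer \cite[Section 3]{mn} show that only constants are bounded on $\Se(T)$, whereas $B_1$ has infinite dimension. By Theorem \ref{main}, no finitely generated preordering describing this set is stable, and each of them fails to be a spectrahedral shadow in some degree.

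The next family shows how much geometry a single generator can encode. Let $X$ be a nonsingular irreducible projective $\R$-variety of dimension at least two, with a real point. By Bertini's theorem, every divisor class on $X$ contains a difference $\La_1-\La_2$ of distinct, nonsingular, very ample prime divisors with real points. Put
$$V=\big(X\setminus(\La_1\cup\La_2)\big)\times\mathbb A^1,\qquad T=\PO\big([\La_2]-t^2[\La_1]\big),$$
where $t$ is the coordinate on $\mathbb A^1$. We claim that \textit{$T$ is stable if and only if $\La_1-\La_2$ is not pseudoeffective}.

On $U$, each of $p$ and $[\La_1][\La_2]$ is bounded by a multiple of a power of the other. So we may test condition (7) with the latter function. For $f=\sum_ja_jt^j$, the supremum of $f^2$ on a fibre of $U$ is comparable to $\max_j a_j^2([\La_2]/[\La_1])^j$. The real points of $\La_i$ are Zariski-dense in $\La_i$. Hence $f^2/([\La_1][\La_2])^e$ is bounded on $U$ if and only if
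$$a_j\in L\big(j(\La_1-\La_2)+e(\La_1+\La_2)\big)\quad\mbox{for all }j.$$
So (7) fails if and only if, for some $e$, infinitely many of these spaces are nonzero. This is a standard characterization of pseudoeffectivity \cite[Chapter V]{na}.

Finally, both hypotheses of Theorem \ref{main} on $n$ and $T$ are needed. In one variable, $\PO(1-X^2)$ is stable, although all polynomials are bounded on $[-1,1]$. In two variables, $\QM(X,Y,1-XY)$ is stable by \cite[Section 6]{n}, although $XY$ is bounded on its set. By Theorem \ref{main}, adding the products of these three generators destroys the existence of semidefinite representations in some degree. Whether (2) and (3) are equivalent for all quadratic modules with Zariski-dense set is left open here.

\section{Sets that are not Zariski-Dense}
Neither stability nor condition (2) passes to quotients in general, as one sees by restricting sums of squares from $\R^3$ to a sphere. We close by showing that they do pass to the higher dimensional components of the set itself. This gives a necessary condition for arbitrary finitely generated preorderings, with no assumption on their support.

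\begin{theorem}\label{general}
Let $T\subseteq\R[X_1,\ldots,X_m]$ be a finitely generated preordering, whose elements of degree at most $d$ form a spectrahedral shadow for every $d$. Let $V$ be an irreducible component of the Zariski closure of $\Se(T)$, with $\dim V\geq2$. Then the image $T_V$ of $T$ in $A=\R[V]$ satisfies all conditions of Theorem \ref{main}. In particular it is stable, with a linear degree bound.
\end{theorem}
\begin{proof}
The set $\Se(T_V)=\Se(T)\cap V$ is Zariski-dense in $V$, so it suffices to check condition (1). Choose a polynomial $b$ that vanishes on all other components, but not identically on $V$.

Let $f$ be a polynomial of degree at most $d$ whose image lies in $T_V$. Write $f=g+r$, where $g\in T$ and $r$ vanishes on $V$. Then $b^2r$ vanishes on $\Se(T)$. By the Nullstellensatz for preorderings \cite[Section 4.4]{bcr}, it is nilpotent modulo the ideal $T\cap-T$. For $\ep>0$, the binomial series shows that $\ep+b^2r$ is a square modulo this ideal. Hence $b^2f+\ep\in T$ for all $\ep>0$.

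Let $P'$ be the closure of the set of elements of $T$ of degree at most $d+2\deg b$. It is a spectrahedral shadow. Therefore so is the image $P\subseteq A_d$ of
$$\{f\in\R[X_1,\ldots,X_m]\mid\deg f\leq d,\ b^2f\in P'\}.$$
We have just shown $T_V\cap A_d\subseteq P$. All elements of $P$ are nonnegative on $\Se(T_V)\cap\{b\neq0\}$, and this set contains a nonempty open subset of $\Vr$. So (1) holds.
\end{proof}

\begin{thebibliography}{PlS2}

\bibitem[BW]{bw} R. Berr, T. W\"ormann: \textit{Positive Polynomials on Compact Sets}, Manuscripta Math. 104 (2001), 135--143.

\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: \textit{Real Algebraic Geometry}, Springer, Berlin (1998).

\bibitem[B]{b} S. Boucksom: \textit{Divisorial Zariski Decompositions on Compact Complex Manifolds}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 45--76.

\bibitem[F]{f} H. Fawzi: \textit{The Set of Separable States has no Finite Semidefinite Representation Except in Dimension $3\times2$}, Comm. Math. Phys. 386 (2021), 1319--1335.

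\bibitem[GN]{gn} J. Gouveia, T. Netzer: \textit{Positive Polynomials and Projections of Spectrahedra}, SIAM J. Optim. 21 (2011), 960--976.

\bibitem[GPT]{gpt} J. Gouveia, P. A. Parrilo, R. R. Thomas: \textit{Lifts of Convex Sets and Cone Factorizations}, Math. Oper. Res. 38 (2013), 248--264.

\bibitem[J]{j} J.-P. Jouanolou: \textit{Th\'eor\`emes de Bertini et Applications}, Birkh\"auser, Boston (1983).

\bibitem[L]{l} R. Lazarsfeld: \textit{Positivity in Algebraic Geometry I, II}, Springer, Berlin (2004).

\bibitem[MN]{mn} P. Mondal, T. Netzer: \textit{How Fast do Polynomials Grow on Semialgebraic Sets?}, J. Algebra 413 (2014), 320--344.

\bibitem[Na]{na} N. Nakayama: \textit{Zariski-Decomposition and Abundance}, MSJ Memoirs 14, Tokyo (2004).

\bibitem[N]{n} T. Netzer: \textit{Stability of Quadratic Modules}, Manuscripta Math. 129 (2009), 251--271; arXiv:0807.4403.

\bibitem[PlS1]{pls1} D. Plaumann, C. Scheiderer: \textit{The Ring of Bounded Polynomials on a Semi-Algebraic Set}, Trans. Amer. Math. Soc. 364 (2012), 4663--4682.

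\bibitem[PlS2]{pls2} D. Plaumann, C. Scheiderer: \textit{Toric Completions and Bounded Functions on Real Algebraic Varieties}, J. London Math. Soc. 94 (2016), 598--616.

\bibitem[PS]{ps} V. Powers, C. Scheiderer: \textit{The Moment Problem for Non-Compact Semialgebraic Sets}, Adv. Geom. 1 (2001), 71--88.

\bibitem[S1]{s1} C. Scheiderer: \textit{Non-Existence of Degree Bounds for Weighted Sums of Squares Representations}, J. Complexity 21 (2005), 823--844.

\bibitem[S2]{s2} C. Scheiderer: \textit{Spectrahedral Shadows}, SIAM J. Appl. Algebra Geom. 2 (2018), 26--44.

\bibitem[Sch]{sch} K. Schm\"udgen: \textit{The K-Moment Problem for Compact Semi-Algebraic Sets}, Math. Ann. 289 (1991), 203--206.

\bibitem[St]{st} G. Stengle: \textit{Complexity Estimates for the Schm\"udgen Positivstellensatz}, J. Complexity 12 (1996), 167--174.

\bibitem[V]{v} C. Vinzant: \textit{Real Radical Initial Ideals}, J. Algebra 352 (2012), 392--407.

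\end{thebibliography}
\end{document}
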